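\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\epsilon}
\def\1{\mathbf{1}}
\def\cN{\mathcal{N}}
\def\cZ{\mathcal{Z}}
\def\cE{\mathcal{E}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}

\begin{document}
\title{A Classification of Coarse Thresholds in Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an edge-monotone property of the random geometric graph on $n$ points in $[0,1]^d$, $d$ fixed, has a sharp threshold unless it is governed by the components of one fixed size $k$, at radius of order $n^{-k/(d(k-1))}$. This proves a conjecture of Bradonji\'c and Perkins, which we also show to be false when $d$ may grow with $n$. For $d\ge2$ we prove that every threshold has width $O(n^{-1/d})$, which is best possible.
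\end{abstract}

\section{Introduction}

As a random graph becomes denser, the probability of a monotone property climbs from $0$ to $1$. The threshold is \emph{sharp} if the climb takes place while the density changes by a factor $1+o(1)$, and \emph{coarse} otherwise. In the Erd\H{o}s--R\'enyi graph $G(n,p)$, connectivity is the standard example of the first kind and containing a triangle of the second.

For $G(n,p)$ there is a general theory. Bollob\'as and Thomason \cite{BT} proved that thresholds always exist, and Friedgut and Kalai \cite{FK} bounded their width. Friedgut \cite{Fr} showed that a property with a coarse threshold is close to the property of containing a graph from a finite list. Bourgain's appendix to \cite{Fr} gives a weaker conclusion for general monotone events: some bounded set raises the probability of the event when it is planted.

The random geometric graph (RGG) $G_d(n,r)$ has $n$ independent uniform points of $[0,1]^d$ as its vertices, two of them being adjacent when their distance is at most $r$; see \cite{Pen}. Its edges are dependent, and much less is known \cite{Per}. Thresholds exist by work of McColm \cite{McC} for $d=1$ and by a recent theorem of Narayanan \cite{Nar} for all $d$. Narayanan's theorem also covers spheres, tori and labeled properties, but it does not decide which thresholds are sharp. Goel, Rai and Krishnamachari \cite{GRK} bounded the threshold width by $O(n^{-1/2}\log^{3/4}n)$ for $d=2$ and $O(n^{-1/d}\log^{1/d}n)$ for $d\ge3$, and gave an example of width $\Omega(n^{-1/d})$. Their bounds give sharpness only when the average degree is much larger than $\log n$. Other recent work concerns spanning subgraphs \cite{ED} and high dimension \cite{BB}.

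Bradonji\'c and Perkins \cite{BP} proved an analogue of Bourgain's theorem for the Poisson RGG, in which the property is monotone under adding \emph{vertices} and the parameter is the intensity. They conjectured that the same conclusion holds for all \emph{edge}-monotone properties of $G_d(n,r)$, with the radius varying. This is the natural analogue of the setting of $G(n,p)$, and it includes properties such as connectivity that are not vertex-monotone.

We prove the conjecture, in a stronger form that describes all coarse thresholds. The paper is arranged as follows.
\begin{enumerate}
\item Section \ref{sec:not} fixes the models and introduces the hitting radius.
\item Section \ref{sec:main} states the classification, the conjecture as its corollary, and a counterexample in growing dimension.
\item Section \ref{sec:width} states two optimal bounds on the threshold width. The first removes the logarithmic factors from \cite{GRK}. The second concerns bounded average degree.
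\item Section \ref{sec:proofs} proves the width bounds and the classification.
\item Sections \ref{sec:small}--\ref{sec:clique} contain the component counts used in the proof and the two examples.
\end{enumerate}

\section{Models and Notation}\label{sec:not}

Let $Q=[0,1]^d$. Except in Theorem \ref{thm:grow}, the dimension $d\ge1$ is fixed, as in \cite{BP}. Distances are measured in a fixed norm satisfying $\|x\|_\infty\le\|x\|\le d\|x\|_\infty$, for instance the Euclidean or $\ell_\infty$ norm. Gradients are measured in the Euclidean norm $|\cdot|$. Positive constants $c,C$ may depend on $d$, the norm and the fixed parameters of a statement, but not on $n$. `Whp' means with probability $1-o(1)$.

For a finite multiset $S\subset\R^d$, the graph $G_S=G_S(r)$ joins points at distance at most $r$. Thus $G_d(n,r)=G_S(r)$, where $S=\{X_1,\dots,X_n\}$ consists of independent uniform points of $Q$. Conditioning on $T\subseteq S$ means replacing the last $|T|$ of these points by the points of $T$.

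An \emph{edge-monotone property} $A$ specifies for each $n$ a family $A_n$ of $n$-vertex graphs that is closed under isomorphism and under adding edges. We assume that $A_n$ contains the complete graph but not the edgeless graph. Put
\[ u(r)=\Pr[G_d(n,r)\in A_n],\qquad r_\alpha=\min\{r:u(r)=\alpha\},\qquad r^*=r_{1/2}. \]
For each $n$ the function $u$ is nondecreasing and Lipschitz, because the graph changes only when $r$ crosses one of the pairwise distances.

The threshold is \emph{sharp} if $r_{1-\eps}/r_\eps\to1$ for every $\eps\in(0,1/2)$. Otherwise $A$ is \emph{coarse along} some infinite set $\cN$, meaning that for some $\eps_0\in(0,1/2)$,
\[ r_{1-\eps_0}\ge(1+\eps_0)\,r_{\eps_0}\qquad\text{for all }n\in\cN. \]
In \cite{BP} the parameter is the edge probability $p(r)=\int_{\|x\|\le r}\prod_j(1-|x_j|)_+\,dx$. Since $p(tr)\le t^dp(r)$ for $t\ge1$, a threshold that is coarse in $p$ is coarse in our sense.

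Write $H\preceq H'$ if $H$, with its isolated vertices deleted, is isomorphic to a subgraph of $H'$. Let $A^\circ$ be the family of graphs $H'$, of any order, such that $H\preceq H'$ for some $H\in A_n$. On $n$-vertex graphs it agrees with $A_n$. The \emph{hitting radius} is
\[ R(S)=\inf\{r:G_S(r)\in A^\circ\}\in[0,\infty]. \]
It is a minimum of maxima of pairwise distances, so it has the following properties.
\begin{enumerate}
\item[(R1)] $R$ is translation invariant and homogeneous, and adding points does not increase it. If $x$ is at distance more than $R(S\cup\{x\})$ from $S$, then $R(S\cup\{x\})=R(S)$.
\item[(R2)] Whether $R(S)$ is finite depends only on $|S|$. Moving every point by at most $t$ changes a finite $R(S)$ by at most $2t$.
\item[(R3)] Near almost every $S$ with $R(S)<\infty$, we have $R=\|x-y\|$ for a single \emph{critical pair} $x,y\in S$. Hence $\nabla_xR=-\nabla_yR$ has length at most $d$, and the gradients at all other points vanish.
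\end{enumerate}

Finally, $\Pi_\mu$ denotes a Poisson process of intensity $n\mu$ on $Q$, and
\[ h(\mu,r)=\Pr[R(\Pi_\mu)\le r]. \]
If $\eta\ge n^{-1/3}$, then (R1) and the concentration of $|\Pi_\mu|$ give
\begin{equation}\label{eq:depois}
h(e^{-\eta},r)-o(1)\le u(r)\le h(e^{\eta},r)+o(1).
\end{equation}

\section{Sharp Thresholds in Random Geometric Graphs}\label{sec:main}

Our main result says that every coarse threshold comes from components of one fixed size.

\begin{theorem}\label{thm:main}
Let $A$ be an edge-monotone property that is coarse along $\cN$. Then there are an integer $k\ge2$ and an infinite subset of $\cN$ along which the following hold, with $\rho=n^{-k/(d(k-1))}$.
\begin{enumerate}
\item If $r/\rho\to0$ then $u(r)\to0$, and if $r/\rho\to\infty$ then $u(r)\to1$.
\item For all but countably many $t>0$ there is a finite list $\mathcal L_t$ of graphs, independent of $n$, such that whp $G_d(n,t\rho)\in A$ if and only if $G_d(n,t\rho)$ contains a member of $\mathcal L_t$. Each member is a disjoint union of connected $k$-vertex graphs.
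\item For every $\delta>0$ there is an $\eps>0$ such that, for large $n$, every $r$ with $u(r)\in[\delta,1-\delta]$ and every set $T\subset Q$ of $k$ points with diameter at most $r$ satisfy
\[ \Pr[G_d(n,r)\in A\mid T\subseteq S]\ge u(r)+\eps. \]
\end{enumerate}
\end{theorem}

In (2) the list may be empty or may contain the graph with no vertices. Every $k\ge2$ occurs, as the property of containing $K_k$ shows (see Proposition \ref{prop:small}).

In particular, \emph{every} edge-monotone property whose threshold has average degree at least $n^{-o(1)}$ has a sharp threshold. This includes the giant component and connectivity regimes. No local obstruction has to be ruled out, and no vertex-monotonicity is needed.

Conjecture 1 of \cite{BP} follows, for every $\alpha$ bounded away from $0$ and $1$.

\begin{cor}\label{cor:conj}
Let $A$ be coarse along $\cN$ and let $\delta>0$. There are $K,\eps>0$ such that, for all large $n\in\cN$ and all $r$ with $\alpha=u(r)\in[\delta,1-\delta]$, either
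\begin{enumerate}
\item $\Pr[\exists H\subseteq S:|H|\le K,\ G_H\in A]\ge\eps$, or
\item some $T\subset Q$ with $|T|\le K$ and $G_T\notin A$ has $\Pr[G_d(n,r)\in A\mid T\subseteq S]\ge\alpha+\eps$.
\end{enumerate}
\end{cor}

For a bounded graph we read `$G_H\in A$' as `$G_H\in A^\circ$', that is, $G_H$ is a witness for $A_n$. The proof of the corollary works under any other isomorphism-invariant convention as well.

The main theorem of \cite{BP} is proved for growing dimension too, so one may ask whether the corollary extends that far. It does not.

\begin{theorem}\label{thm:grow}
Let $d=\lceil24\log n\rceil$, use the $\ell_\infty$ norm, and let $A$ be the property of having minimum degree at least $\sqrt n$. Then $A$ has a coarse threshold with respect to $p$. However, $A$ has no bounded witness, and for fixed $K,\delta>0$,
\[ \Pr[G_d(n,r)\in A\mid T\subseteq S]\le u(r)+o(1) \]
uniformly over $|T|\le K$ and $u(r)\in[\delta,1-\delta]$.
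\end{theorem}

\section{Threshold width}\label{sec:width}

Theorem \ref{thm:main} rests on two quantitative results. The first gives sharpness whenever $nr^d\to\infty$.

\begin{theorem}\label{thm:add}
There is a constant $C$ such that, for every edge-monotone property, every $n$ and every $\eps\in(0,1/2)$,
\[ r_{1-\eps}-r_\eps\le C\Big(\frac{\log(1/\eps)}{n}\Big)^{1/d}\quad\text{if }d\ge2, \]
and $\sqrt{r_{1-\eps}}-\sqrt{r_\eps}\le C\sqrt{\log(1/\eps)/n}$ if $d=1$.
\end{theorem}

For $d\ge2$ this matches, in both $n$ and $\eps$, the lower bound $\Omega((\log(1/\eps)/n)^{1/d})$ of \cite[Theorem 1.2]{GRK} for the Euclidean norm. The authors of \cite{GRK} expected their upper bound to be tight for $d\ge3$, but it is their lower bound that is tight.

When $nr^d$ is bounded, a width of $n^{-1/d}$ says nothing about sharpness. For this range we put
\[ \lambda=nr^d,\qquad \sigma=\frac{\log(\lambda^{-1}\log n)}{\log n}. \]

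\begin{theorem}\label{thm:mult}
For all $\eps\in(0,1/2)$ and $\Lambda\ge1$ there is a constant $C$ such that the following holds for every edge-monotone property and every $n\ge C$. If $\lambda\le\Lambda$, $C\sigma\le1$ and $u(r)\ge\eps$, then $u((1+C\sigma)r)\ge1-\eps$.
\end{theorem}

So at constant average degree the relative width is $O(\log\log n/\log n)$. Clique containment shows that the order $\sigma$ cannot be improved (Section \ref{sec:clique}). We do not determine the optimal relative width as a function of $\lambda$ when $\lambda\to\infty$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:add}}

For $d\ge2$ we use an isoperimetric inequality for symmetric functions of $X_1,\dots,X_n$. Write $\Ent(g)=\E g\log g-\E g\log\E g$. Recall the Sobolev--Poincar\'e inequality \cite[Section 4.5]{EG}: every Lipschitz $\phi$ on $Q$ satisfies $\|\phi-\int\phi\|_{d/(d-1)}\le C\int|\nabla\phi|$.

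\begin{prop}\label{prop:ent}
Let $d\ge2$ and $0<\alpha<1$. Let $g:Q^n\to[\alpha,1]$ be Lipschitz and symmetric in its $n$ arguments. Then
\[ \Ent(g)\le C\Big(\frac{\log(1/\alpha)}{n}\Big)^{1/d}\,\E\sum_{i=1}^n|\nabla_ig|. \]
\end{prop}

\begin{proof}
Let $g_k=\E[g\mid X_1,\dots,X_k]$. Given $X_1,\dots,X_{k-1}$, define a probability density on $Q$ by $\phi(x)=g_k(X_1,\dots,X_{k-1},x)/g_{k-1}$, and put $I_k=\int\phi\log\phi$. Telescoping $\E g_k\log g_k$ gives
\[ \Ent(g)=\sum_{k=1}^n\E[g_{k-1}I_k]. \]
We bound $I_k$ in two ways.

As a function of the last $m=n-k+1$ points, $g/g_{k-1}$ is a probability density bounded by $1/\alpha$. By symmetry all its $m$ marginals equal $\phi$. Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals, so $mI_k\le\log(1/\alpha)$.

Next, $t\log t-t+1\le C|t-1|^{d/(d-1)}$ for $t\ge0$, because $1<d/(d-1)\le2$. The Sobolev--Poincar\'e inequality therefore gives $I_k^{(d-1)/d}\le C\int|\nabla\phi|$.

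Combining the two bounds,
\[ I_k=I_k^{1/d}I_k^{(d-1)/d}\le C\Big(\frac{\log(1/\alpha)}{m}\Big)^{1/d}\int|\nabla\phi|. \]
Also $\E[g_{k-1}\int|\nabla\phi|]\le\E|\nabla_kg|=n^{-1}\E\sum_i|\nabla_ig|$. Now sum over $k$, using $\sum_{m\le n}m^{-1/d}\le2n^{1-1/d}$.
\end{proof}

Let $r$ be a point at which $u$ is differentiable and $\alpha=u(r)\in(0,1/2]$. Let $\psi_s$ equal $1$ on $[0,r]$ and $0$ on $[r+s,\infty)$, and be linear in between. Apply Proposition \ref{prop:ent} to $g=\alpha+(1-\alpha)\psi_s(R)$. By (R3),
\[ \E\sum_i|\nabla_ig|\le2d\,\frac{u(r+s)-u(r)}{s}. \]
As $s\to0$,
\[ \Ent(g)\to\alpha\log(1/\alpha)-\alpha(2-\alpha)\log(2-\alpha). \]
This limit is positive, being the entropy of a nonconstant function, and it is asymptotic to $\alpha\log(1/\alpha)$ as $\alpha\to0$. So it is at least $c\alpha\log(1/\alpha)$ on $(0,1/2]$. We obtain $u'\ge cn^{1/d}u\log^{1-1/d}(1/u)$, that is,
\[ \frac{d}{dr}\log^{1/d}(1/u)\le-cn^{1/d}. \]
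Integrating from $r_\eps$ to $r^*$ gives $r^*-r_\eps\le C(\log(1/\eps)/n)^{1/d}$. The same argument with $1-\psi_s$ and $\alpha=1-u(r)$ bounds $r_{1-\eps}-r^*$.

Now let $d=1$. The $n+1$ spacings of the sample are distributed as $(|\theta_0|^2,\dots,|\theta_n|^2)$, where $\theta$ is uniform on the unit sphere of $\mathbb C^{n+1}$. The square root of the distance between the $i$th and $j$th smallest points is the Euclidean norm of $(\theta_i,\dots,\theta_{j-1})$. Hence $\sqrt R$, a minimum of maxima of such norms, is a $1$-Lipschitz function of $\theta$. L\'evy's inequality \cite[Theorem 2.3]{Led} says that a $1$-Lipschitz function on $S^{2n+1}$ differs from its median by more than $t$ with probability at most $2e^{-nt^2}$. This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:mult}}

The proof has two parts. First, a loss of intensity can be compensated by a proportional gain in radius. Second, a small gain in intensity and radius makes $A^\circ$ very likely. All estimates in this subsection are uniform in $A$.

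\begin{prop}\label{prop:trade}
For every $\Lambda$ there is a $C_1$ such that, if $nr^d\le\Lambda$, $\mu\le2$ and $0<t\le1/C_1$, then
\[ h(\mu e^{-t},re^{C_1t})\ge h(\mu,r)-o(1). \]
\end{prop}

\begin{prop}\label{prop:int}
For all $\eps>0$ and $\Lambda$ there is a $C_2\ge1$ such that the following holds for large $n$. If $nr^d\le\Lambda$, $1\le\mu\le3/2$, $t=C_2\sigma\le1/10$ and $h(\mu,r)\ge\eps$, then
\[ h(\mu e^{2t},re^t)\ge1-\eps. \]
\end{prop}

To deduce the theorem, take $C_2$ for $\eps/2$ and $\Lambda$, take $C_1$ for $2^d\Lambda$, and put $t=C_2\sigma$. For large $n$ we have $t\ge1/\log n$, and $t$ is as small as we need once $C$ is large. By \eqref{eq:depois}, $h(e^t,r)\ge\eps/2$. Proposition \ref{prop:int} gives $h(e^{3t},re^t)\ge1-\eps/2$. Proposition \ref{prop:trade}, with $4t$ in place of $t$, gives
\[ h(e^{-t},re^{(4C_1+1)t})\ge1-\eps/2-o(1). \]
By \eqref{eq:depois} again, $u(re^{(4C_1+1)t})\ge1-\eps$, as required.

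\subsection*{Proof of Proposition \ref{prop:trade}}

We compare two derivatives, in the spirit of Aizenman and Grimmett \cite{AG}. In place of a local modification we integrate by parts against a random vector field, which expands the occupied part of the cube and contracts the empty part. Its construction adapts Lipschitz percolation \cite{DDGHS} and the width functions of Alberti, Cs\"ornyei and Preiss \cite{ACP}.

Divide $Q$ into cubical cells of side $a=1/M$, where $M=\lfloor1/(32r)\rfloor$. For large $n$ we have $32r\le a\le64r$ and $M\ge cn^{1/d}$. For $\nu\le2$, the cells contain no point of $\Pi_\nu$ independently, each with probability at least $\kappa=\exp(-2\cdot64^d\Lambda)$.

\begin{claim}\label{claim:field}
There are a constant $B=B(\Lambda)$, a family $\mathcal B$ of configurations with $\Pr[\Pi_\nu\in\mathcal B]=o(1/n)$ for $\nu\le2$, and for every finite $S\subset Q$ a function $v_S:Q\to[-1,1]$, Lipschitz in $x_1$, such that:
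\begin{enumerate}
\item[(a)] $v_S\ge0$ on the face $x_1=0$, and $v_S=0$ on the face $x_1=1$.
\item[(b)] $|v_S(x)-v_{S'}(y)|\le Ca$ whenever $\|x-y\|_\infty\le a$ and $|S\triangle S'|\le2$.
\item[(c)] $\partial_1v_S\ge-B-\frac12$ almost everywhere. If $S\notin\mathcal B$, then $\partial_1v_S\ge\frac12$ on every cell that meets $S$.
\end{enumerate}
\end{claim}

\begin{proof}
Consider nearest-neighbor walks in $\{0,\dots,M\}\times\{0,\dots,M-1\}^{d-1}$. A step $z\to z+e_1$ has weight $1$ if the cell $az+[0,a)^d$ meets $S$. Every other step has weight $-B$, where $B\ge1$. Let $W(z)$ be the largest weight of a walk ending at $z$, the trivial walk included.

A closed walk has as many steps $-e_1$ as $+e_1$, so its weight is at most $0$. Hence the maximum is attained by a self-avoiding walk. It follows that:
\begin{itemize}
\item $W\ge0$, and $|W(z)-W(z')|\le B$ for neighbors $z,z'$;
\item $W(z+e_1)\ge W(z)+1$ if the cell at $z$ meets $S$;
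\item adding or deleting one point of $S$ changes $W(z)$ by at most $B+1$.
\end{itemize}

Choose $\beta>0$, and then $B$, so that $(1-\kappa)e^\beta+2de^{-\beta B}<1$. For $S=\Pi_\nu$ the weights along a self-avoiding walk are independent. Summing over such walks,
\[ \E e^{\beta W(z)}\le\sum_{j\ge0}\big((1-\kappa)e^\beta+2de^{-\beta B}\big)^j\le C. \]
So $\mathcal B=\{S:\max W>M/2\}$ has probability at most $C(M+1)^de^{-\beta M/2}=o(1/n)$.

Let $W'=\min(W,M/2)$. For $x$ in the cell at $z$, write $x_1=a(z_1+\theta)$ and set
\[ w(x)=a\big((1-\theta)W'(z)+\theta W'(z+e_1)\big). \]
Extend $w$ to the upper faces of $Q$ by continuity. Then $0\le w\le1/2$. Define
\[ v_S(x)=w(x)-x_1\,w(1,x_2,\dots,x_d). \]
Part (a) is immediate, and (b) follows from the first and third items above. Part (c) follows from the first two items, because $\partial_1v_S\ge W'(z+e_1)-W'(z)-\frac12$ on the cell at $z$.
\end{proof}

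Let $\psi$ be a smooth nonincreasing function equal to $1$ on $(-\infty,0]$ and to $0$ on $[t,\infty)$, where $t\le1$. For $0\le s\le1$ and $\nu\le2$, put
\[ F(S)=\psi\big(\log(R(S)/r)-s\big),\qquad\Phi(\nu,s)=\E F(\Pi_\nu). \]
Then $F=0$ when $R\ge8r$. Write $\psi'$ for $\psi'(\log(R/r)-s)$, which vanishes unless $r<R<8r$. We have $\partial_s\Phi=\E|\psi'|$.

Write $\Pi=\Pi_\nu$ and $g(x)=F(\Pi\cup\{x\})-F(\Pi)$. The function $g$ is Lipschitz with values in $[0,1]$. We use the standard Poisson identities \cite[Chapters 4 and 19]{LP}
\[ \partial_\nu\Phi=n\,\E\int_Qg,\qquad n\nu\,\E\int_Qf(x,\Pi)\,dx=\E\sum_{x\in\Pi}f(x,\Pi\setminus\{x\}), \]
the second of which holds for all bounded measurable $f$.

In an empty cell, the concentric cube of side $a/2$ is at distance at least $8r$ from $\Pi$, so $g$ vanishes on it by (R1). By the $L^1$ Poincar\'e inequality, the integral of $g$ over such a cell is at most $Ca$ times the integral of $|\nabla g|$ over it. By (c), almost everywhere in $Q$,
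\[ 1\le2\,\partial_1v_\Pi(x)+(2B+2)\big(\1\{x\text{ is in an empty cell}\}+\1\{\Pi\in\mathcal B\}\big). \]
Multiply by $g$ and integrate by parts in $x_1$. The boundary term is nonpositive by (a), so
\[ \int_Qg\le-2\int_Qv_\Pi\,\partial_1g+Ca\int_Q|\nabla g|+C\,\1\{\Pi\in\mathcal B\}. \]
The two Poisson identities turn this into
\[ \nu\,\partial_\nu\Phi\le\E\sum_{x\in\Pi}\Big(-2v_{\Pi\setminus\{x\}}(x)\,e_1\cdot\nabla_xF(\Pi)+Ca|\nabla_xF(\Pi)|\Big)+o(1). \]

By (R3), only the critical pair $x,y$ contributes to the sum. Their gradients are opposite and have length at most $d|\psi'|/r$. If they are nonzero then $\|x-y\|_\infty\le8r\le a$, so (b) gives
\[ |v_{\Pi\setminus\{x\}}(x)-v_{\Pi\setminus\{y\}}(y)|\le Ca. \]
Since $a\le64r$, we conclude that
\[ \nu\,\partial_\nu\Phi\le C_0\,\partial_s\Phi+o(1), \]
where neither $C_0$ nor the error term depends on $\psi$, $\nu$ or $s$.

Put $C_1=C_0+1$ and integrate along the curve $(\nu,s)=(\mu e^{-y},C_0y)$, $0\le y\le t$. This gives
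\[ h(\mu,r)\le\Phi(\mu,0)\le\Phi(\mu e^{-t},C_0t)+o(1)\le h(\mu e^{-t},re^{C_1t})+o(1).\qed \]

\subsection*{Proof of Proposition \ref{prop:int}}

We pass to a product space by discretizing, as in \cite{BR,BP}. The cube has no translation symmetry, so we make all influences small by averaging over shifts, a device of Benjamini, Kalai and Schramm \cite{BKS}. We then apply the following inequality, in which $\Delta_if=f-\E_if$ and $\E_i$ averages over the $i$th coordinate.

\begin{theorem*}[Talagrand {\cite[Theorem 1.5]{Tal}}]
There is an absolute constant $C$ such that every real function $f$ of finitely many independent Bernoulli$(q)$ variables satisfies
\[ \Var f\le C\log\frac2{q(1-q)}\sum_i\frac{\|\Delta_if\|_2^2}{\log(e\|\Delta_if\|_2/\|\Delta_if\|_1)}. \]
\end{theorem*}

Let $D_if$ be the change in $f$ when coordinate $i$ goes from $0$ to $1$. Suppose that $f$ is increasing with values in $[0,1]$, that $q\le1/2$, and that $\E D_if\le\eta<1$ for all $i$. Then
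\begin{equation}\label{eq:tal}
\Var f\le C\,\frac{\log(1/q)}{\log(1/\eta)}\;q\sum_i\E D_if.
\end{equation}
Indeed, $\|\Delta_if\|_2^2\le q\|D_if\|_2^2$ and $\|\Delta_if\|_2/\|\Delta_if\|_1\ge\|D_if\|_2/\|D_if\|_1$. If the last ratio is at least $\eta^{-1/4}$, then the $i$th term in Talagrand's sum is at most $4q\,\E D_if/\log(1/\eta)$. Otherwise it is at most $q\eta^{1/2}\E D_if$.

\emph{Step 1: Discretization.} Let $\ell=\lceil\log n\rceil$, $N=\lceil\ell^2/r\rceil$ and $b=1/N$. Put $\ell^3$ slots at each point of $b\Z^d$, and fill them independently with probability
\[ q=q(\nu)=1-\exp(-n\nu b^d/\ell^3). \]
Let $\Omega_\nu$ be the multiset of locations of the filled slots. Round the points of a Poisson process of intensity $n\nu$ down to the grid. By (R2), this changes hitting radii by at most $2db$. We need two couplings.

(i) The rounded process contains $\Omega_\nu$. To see this, send each Poisson point to a uniformly random slot at its gridpoint.

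(ii) Let $\mu'=\mu(1+2\ell^{-2})$. Then whp $\Omega_{\mu'}$ contains the rounding of $\Pi_\mu$. To see this, fill each slot at rate $n\mu'b^d/\ell^3$ during a unit time interval. While at most $\ell$ slots at a gridpoint are full, their number increases at rate at least $(1-\ell^{-2})n\mu'b^d\ge n\mu b^d$. So the final number dominates the minimum of $\ell$ and a Poisson variable of mean $n\mu b^d$. Since $n\mu b^d\le1$, the probability that some gridpoint receives more than $\ell$ points of $\Pi_\mu$ is at most $n\mu/\ell!=o(1)$.

\emph{Step 2: Small total influence.} Let $f$ be the indicator of the increasing event $R(\Omega_\nu\cap[0,1)^d)\le r+2db$. By (ii), $\E f\ge\eps/2$ for all $\nu\ge\mu'$. By the mean value theorem, some $\nu\in[\mu',\mu'e^t]$ has $\nu\frac{d}{d\nu}\E f\le1/t$. Fix this $\nu$. Since $\frac{d}{dq}\E f=\sum_i\E D_if$ and $\nu q'(\nu)\ge q/2$, we get
\[ q\sum_i\E D_if\le2/t\le2\log n. \]

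\emph{Step 3: Averaging.} Let $L=\lfloor N/\ell^2\rfloor$, and let $\bar f$ be the average of the $L^d$ translates of $f$ by the vectors $bz$, $z\in\{0,\dots,L-1\}^d$. Then $\E\bar f\ge\eps/2$ and $q\sum_i\E D_i\bar f\le2/t$. For each slot $i$,
\[ \E D_i\bar f\le L^{-d}\sum_j\E D_jf\le\frac{2\log n}{qL^d}\le n^{-1/2}, \]
because $qL^d\ge cn/\ell^{2d+3}$. Also $q\ge c\lambda/\ell^{2d+3}$, so $\log(1/q)\le C\sigma\log n$. Now \eqref{eq:tal} gives $\Var\bar f\le C\sigma/t=C/C_2$. By Chebyshev's inequality, $\Pr[\bar f=0]\le\eps$ once $C_2$ is large.

\emph{Step 4: Rescaling.} If $\bar f>0$, then $R(\Omega_\nu\cap[0,1+Lb)^d)\le r+2db$ by (R1). Apply (i) and shrink this larger cube to $Q$. We obtain
\[ h\big(\nu(1+Lb)^d,\,r+4db\big)\ge1-\eps. \]
Both $Lb$ and $b/r$ are at most $\ell^{-2}=o(t)$. Hence $\nu(1+Lb)^d\le\mu e^{2t}$ and $r+4db\le re^t$ for large $n$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

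Throughout, $n$ runs through $\cN$ and we pass to subsequences freely. The property stays coarse along every subsequence. We use Proposition \ref{prop:small} of Section \ref{sec:small}, which counts small components in terms of
\[ E_j(r)=n^jr^{d(j-1)}. \]

\emph{Step 1: The average degree is polynomially small.} Let $\lambda^*=n(r^*)^d$. If $\lambda^*\to\infty$ along a subsequence, then Theorem \ref{thm:add} makes the threshold sharp there, a contradiction. So $\lambda^*$ is bounded.

Suppose that $\lambda^*=n^{-o(1)}$ along a subsequence. Then $\sigma\to0$ for all radii of order $r^*$. Theorem \ref{thm:mult} at $r^*$ gives $r_{1-\eps_0}\le(1+o(1))r^*$. For fixed $\eta>0$, the same theorem at $r^*/(1+\eta)$ shows that $u(r^*/(1+\eta))<\eps_0$ for large $n$, since otherwise $u(r^*)\ge1-\eps_0$. This again contradicts coarseness.

Hence $\lambda^*\le n^{-c}$ for some $c>0$ and all large $n$. Since $E_j(r^*)=n(\lambda^*)^{j-1}$, we may assume that for some $k\ge1$,
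\[ E_{k+1}(r^*)\to0,\qquad E_k(r^*)\to E\in(0,\infty]. \]
Then $E_j(r^*)\to\infty$ for $j<k$.

\emph{Step 2: The limit $E$ is finite.} Let $r$ and $r'\ge(1+\eta)r$ both have order $r^*$. Take independent graphs $G=G_d(n,r)$ and $G'=G_d(n,r')$. By Proposition \ref{prop:small}, whp neither has a component with more than $k$ vertices. Moreover, whp
\begin{equation}\label{eq:dom}
\text{$G'$ has at least as many components isomorphic to $H$ as $G$ has}
\end{equation}
for every connected $H$ with $j$ vertices such that $2\le j\le k$ and $E_j(r^*)\to\infty$.

If $E=\infty$, it follows that $G\preceq G'$ whp, and so $u(r)(1-u(r'))\to0$. Taking first $r=r^*$ and then $r'=r^*$ shows that the threshold is sharp, a contradiction. Thus $E<\infty$ and $k\ge2$. In particular $r^*\sim t^*\rho$ for some $t^*\in(0,\infty)$.

\emph{Step 3: Conditioning on the $k$-vertex components.} Let $r\sim t\rho$ with $0<t<\infty$. Let $\Gamma=\Gamma(r)$ be the union of the components of $G_d(n,r)$ with between $2$ and $k-1$ vertices, and let $Z$ be the union of the components with $k$ vertices.

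By Proposition \ref{prop:small}, $Z$ is asymptotically independent of $\Gamma$. Its law converges to a measure $\pi_t$ that gives positive mass to each element of a countable set $\cZ$, which does not depend on $t$. For $z\in\cZ$ put
\[ \beta_z(r)=\Pr[\Gamma(r)\sqcup z\in A^\circ]. \]
This is nondecreasing in $z$ with respect to $\preceq$, and
\begin{equation}\label{eq:mix}
u(r)=\sum_{z\in\cZ}\pi_t(z)\beta_z(r)+o(1).
\end{equation}

By \eqref{eq:dom}, $\beta_z(r)(1-\beta_z(r'))\to0$ whenever $r'\sim t'\rho$ with $t'>t$. Pass to a subsequence along which $\beta_z(t\rho)$ converges for all $z\in\cZ$ and all rational $t>0$. This is the subsequence in the theorem. Let $\tau_z\in[0,\infty]$ be the infimum of the rational $t$ for which the limit is positive. Then $\tau_z$ is nonincreasing in $z$, and for all $r\sim t\rho$,
\begin{equation}\label{eq:tau}
\beta_z(r)\to0\ \text{ if }t<\tau_z,\qquad\beta_z(r)\to1\ \text{ if }t>\tau_z.
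\end{equation}

\emph{Part (1).} Since $u(r^*)=1/2$, \eqref{eq:mix} and \eqref{eq:tau} show that $\tau_{z_0}\le t^*$ for some $z_0$, and that $\tau_z\ge t^*$ for some $z$. The latter implies $\tau_\emptyset\ge t^*$. Therefore
\[ \limsup u(t\rho)\le1-\pi_t(\emptyset)\ \ (t<t^*),\qquad\liminf u(t\rho)\ge\pi_t\{z:z_0\preceq z\}\ \ (t>t^*). \]
The first bound tends to $0$ as $t\to0$, and the second tends to $1$ as $t\to\infty$.

\emph{Part (2).} Suppose that $t$ is none of the countably many $\tau_z$. By \eqref{eq:tau} and asymptotic independence, whp $G_d(n,t\rho)\in A$ if and only if $\tau_Z<t$.

Identify each $z\in\cZ$ with its vector of component multiplicities, which has a fixed finite length. By Dickson's lemma, $\{z:\tau_z<t\}$ has finitely many minimal elements in the coordinatewise order. Let these form $\mathcal L_t$. Then $\tau_Z<t$ if and only if $Z$ contains a member of $\mathcal L_t$. Finally, whp every connected $k$-vertex subgraph of $G_d(n,t\rho)$ lies in $Z$.

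\emph{Part (3).} Suppose this fails. Then along a further subsequence there are $r$ and $T$ as in the statement with $\Pr[A\mid T\subseteq S]\le u(r)+o(1)$. By part (1) we may assume that $r\sim t\rho$ with $0<t<\infty$. We may also assume that $\beta_z(r)\to\beta_z$ for every $z$.

Since $nr^d\to0$, whp the last $k$ vertices of $G_d(n,r)$ are isolated and no $X_i$ is within distance $r$ of $T$. So whp planting $T$ just turns $k$ isolated vertices into a component $K_k$. Hence
\[ \Pr[A\mid T\subseteq S]-u(r)\to\sum_z\pi_t(z)(\beta_{z\sqcup K_k}-\beta_z). \]
Every term is nonnegative, so every term vanishes.

Each $z$ is a subgraph of a union $mK_k$ of disjoint cliques, and so $\beta_\emptyset\le\beta_z\le\beta_{mK_k}=\beta_\emptyset$. By \eqref{eq:mix}, the common value of the $\beta_z$ lies in $[\delta,1-\delta]$. By \eqref{eq:tau}, $\tau_z=t$ for all $z$. But then $u(t'\rho)\to0$ for $t'<t$ and $u(t'\rho)\to1$ for $t'>t$, which contradicts coarseness. \qed

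\subsection{Proof of Corollary \ref{cor:conj}}

Suppose the corollary fails. Then there are $n_1<n_2<\cdots$ in $\cN$, with corresponding radii, such that both alternatives fail at $n_i$ for $K=i$ and $\eps=1/i$. Apply Theorem \ref{thm:main} along $\{n_i\}$.

By part (1), the radii have order $\rho$. By Proposition \ref{prop:small}, the graph then contains $K_k$ with probability bounded away from $0$. For large $i$ in the subsequence, the first alternative therefore holds if $K_k\in A$. If $K_k\notin A$, the second holds by part (3). This is a contradiction. \qed

\section{Small components}\label{sec:small}

These estimates are of a standard kind; compare \cite[Chapter 3]{Pen}. For a connected graph $H$ with $j\ge2$ vertices, let
\[ c_H=\frac1{j!}\operatorname{vol}\big\{(x_2,\dots,x_j)\in(\R^d)^{j-1}:G_{\{0,x_2,\dots,x_j\}}(1)\cong H\big\}. \]
Note that $c_{K_j}>0$. Let $\cZ$ be the set of finite, possibly empty, disjoint unions of connected $k$-vertex graphs $H$ with $c_H>0$. Let $\pi_t$ be the law on $\cZ$ under which the multiplicities of these $H$ are independent Poisson variables with means $c_Ht^{d(k-1)}$. Define $\Gamma$ and $Z$ as in Step 3 of the proof of Theorem \ref{thm:main}.

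\begin{prop}\label{prop:small}
Fix $k\ge1$ and suppose that $E_{k+1}(r)\to0$.
\begin{enumerate}
\item Whp every component of $G_d(n,r)$ has at most $k$ vertices. If $c_H=0$, then almost surely no component is isomorphic to $H$.
\item If $H$ is connected with $j\ge2$ vertices and $E_j\to\infty$, then the number of components isomorphic to $H$, divided by $E_j$, tends to $c_H$ in probability.
\item Let $k\ge2$ and $r\sim tn^{-k/(d(k-1))}$. For every $z\in\cZ$ and every sequence of events $\cE$ determined by the isomorphism type of $\Gamma$,
\[ \Pr[\cE,\,Z\cong z]=\pi_t(z)\Pr[\cE]+o(1). \]
\end{enumerate}
\end{prop}

\begin{proof}
The hypothesis gives $\lambda=nr^d\to0$, so $E_{j+1}=\lambda E_j=o(E_j)$. The expected number of $j$-sets inducing a connected graph is $O(E_j)$. By scaling, the number $Y_H$ of $j$-sets inducing $H$ has mean $(c_H+o(1))E_j$, and the mean is exactly $0$ if $c_H=0$. This proves (1).

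Disjoint vertex sets induce independent graphs. The union of two distinct overlapping connected $j$-sets is connected and has more than $j$ vertices. So $\Var Y_H=O(E_j)$. The expected number of induced copies of $H$ that are not components is $O(E_{j+1})$. Now (2) follows from the inequalities of Chebyshev and Markov.

For (3), let $z$ have $m_H$ components isomorphic to $H$. The expected number of vertex sets $U$ inducing $z$ tends to
\[ \prod_H\frac{(c_Ht^{d(k-1)})^{m_H}}{m_H!}=\frac{\pi_t(z)}{\pi_t(\emptyset)}. \]
Fix such a $U$ and condition on the positions of its points. With probability $1-O(\lambda)$ no other vertex is adjacent to $U$. The graph on the other vertices is a copy of $G_d(n-|U|,r)$, which can be coupled with $G_d(n,r)$ so that they differ only by isolated vertices with probability $1-O(\lambda)$. Summing over $U$,
\[ \Pr[\cE,\,Z\cong z]=\frac{\pi_t(z)}{\pi_t(\emptyset)}\Pr[\cE,\,Z=\emptyset]+o(1). \]
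The number of components of $Z$ has bounded mean, so we may sum over $z$. This gives $\Pr[\cE,\,Z=\emptyset]=\pi_t(\emptyset)\Pr[\cE]+o(1)$, and (3) follows.
\end{proof}

\section{A coarse threshold in growing dimension}\label{sec:grow}

Here we prove Theorem \ref{thm:grow}. The threshold is decided by how close to the boundary the most peripheral point lies, and planting a few other points cannot help that point.

Let $D=\lceil\sqrt n\rceil$. The edge probability is $p(r)=(2r-r^2)^d$ for $r\le1$. For $r\le1/2$ it is at most $n^{-6}$, so $u(r)=o(1)$. For $r\ge1/2$, the part of $Q$ within distance $r$ of $x$ has volume
\[ \gamma(x)=\prod_{j=1}^d\min(1,r+s_j),\qquad s_j=\min(x_j,1-x_j). \]
Given $X_i$, the degree of vertex $i$ is binomial with parameters $n-1$ and $\gamma(X_i)$. Put $m(t)=\Pr[n\gamma(X_1)\le tD]$. By Chernoff's bound,
\begin{equation}\label{eq:deg}
(1-m(2))^n-o(1)\le u(r)\le(1-m(1/2))^n+o(1).
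\end{equation}
For $r\ge0.99$ we have $\gamma\ge n^{-1/4}$ for large $n$, so $u(r)=1-o(1)$. We may therefore assume that $r\in[1/2,0.99]$.

For a uniform point the $s_j$ are independent and uniform on $[0,1/2]$. By Hoeffding's inequality, at least $d/4$ of them exceed $1/4$, except with probability $e^{-d/8}\le n^{-3}$. By symmetry,
\[ \Pr[n\gamma\le tD,\ s_1>1/4]\ge\tfrac14\big(m(t)-n^{-3}\big). \]
On this event, replacing $s_1$ by $s_1/100$ multiplies $\gamma$ by at most $0.995$. The replacement divides measure by $100$. Hence $m(0.995t)\ge(m(t)-n^{-3})/400$. Iterating a bounded number of times gives $m(t/4)\ge c\,m(t)-n^{-3}$.

If $u(r)\in[\delta,1-\delta]$, then \eqref{eq:deg} gives $m(2)\ge c/n$ and $m(1/2)\le C/n$. Therefore
\begin{equation}\label{eq:m}
m(1/8)\ge c/n\qquad\text{and}\qquad m(2)\le C/n.
\end{equation}

\emph{The threshold is coarse.} Let $r=r^*$ and $r'=r+1/(2d)$. Passing from $r$ to $r'$ multiplies $\gamma$ by at most $(1+1/d)^d<4$. By \eqref{eq:m} at $r$ and \eqref{eq:deg} at $r'$, we get $u(r')\le1-c$. On the other hand $p(r')\ge(1+c)p(r)$, because $r\le0.99$.

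\emph{Planting does not help.} Graphs in $A_n$ have no isolated vertices, so there is no bounded witness. Let $|T|\le K$, and suppose that $G=G_d(n,r)$ is not in $A$ but that planting $T$ puts it in $A$. Planting raises the degree of each remaining vertex by at most $K$. So either one of the last $|T|$ vertices of $G$ has degree less than $D$, or some vertex of $G$ has degree in $[D-K,D)$.

By \eqref{eq:m}, the first event has probability at most $K(m(2)+e^{-cD})=o(1)$. A binomial variable with $n-1$ trials takes a given value in $[D-K,D)$ with probability $O(D^{-1/2})$, whatever its success probability. So the second event has probability at most
\[ n\big(CKD^{-1/2}m(2)+e^{-cD}\big)=o(1).\qed \]

\section{The threshold width for cliques}\label{sec:clique}

Finally we show that Theorem \ref{thm:mult} is tight.

\begin{prop}
Let $A$ be the property of containing $K_k$, where $k=k(n)\ge2$. If $r=r_{1/4}$ satisfies $nr^d\le\Lambda$, then $r_{3/4}\ge(1+c\sigma)r$ for large $n$.
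\end{prop}

\begin{proof}
The graph has an edge with probability at least $1/4$, so $\lambda\ge c/n$ and $\sigma\le2$. Let $y=\lambda^{-1}\log n$ and $m=\lceil4/\sigma\rceil$. For large $n$ we have $m/\lambda\ge4y/\log y\ge2^de\sqrt y$. So the expected number of copies of $K_{m+1}$ is at most
\[ n(2^de\lambda/m)^m\le ny^{-m/2}\le1/n. \]
Hence $k\le m\le6/\sigma=O(\log n)$.

For $s\ge0$, rescaling gives $h(\mu,e^sr)\le h(\mu e^{ds},r)$. A given clique survives independent thinning by the factor $e^{-s}$ with probability $e^{-ks}$, so $h(\mu e^s,r)\le e^{ks}h(\mu,r)$. Take $s=1/(dk)$ and use \eqref{eq:depois} with $\eta=n^{-1/3}$. This gives
\[ u(e^sr)\le e^{k(ds+2\eta)}u(r)+o(1)=e/4+o(1)<3/4.\qedhere \]
\end{proof}

\end{document}
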